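\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sh}{\operatorname{sh}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Specht modules and the connectedness of Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig conjectured, for affine Weyl groups, that two elements of a left cell can always be joined inside the cell by left multiplications with simple reflections. For finite Coxeter groups, this question remained open in type $D_n$. We settle that case, so the statement now holds for every finite Coxeter group. The proof starts from unequal parameters in type $B_n$ for which the cell modules are Specht modules over the field of fractions, and then lets the parameters vary.
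\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $W$ be a Coxeter group with generating set $S$. A subset of $W$ is \emph{left-connected} if one can pass between any two of its elements, without leaving it, by left multiplications with elements of $S$. In 1983, Lusztig \cite{Katata} conjectured that the left cells of an affine Weyl group are left-connected. Shi \cite{Shi} proved this in type $\tilde{A}_n$, and Xi \cite{Xi} showed that each left cell has finitely many connected components. The property is inherited by parabolic subgroups, so the conjecture includes the same statement for finite Weyl groups. There it follows from Kazhdan--Lusztig \cite{KL} in type $A_n$ and from Garfinkle \cite{Ga} in type $B_n$. Geck--Halls \cite{GH} verified it by computer in the exceptional types and recorded type $D_n$ as open. Our aim is to deal with this last family. We do not settle the affine case.

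In Theorem~\ref{main}, we prove connectedness in types $B_n$ and $D_n$ by one argument. It follows that the left cells of any finite Coxeter group are the left-connected components of the fibres of Lusztig's $\ba$-function; see Corollary~\ref{cor}.

Our use of Specht modules in Section~\ref{sec:specht} is in the spirit of Geck--Iancu--Pallikaros \cite{GIP}. For suitable unequal parameters, a cell is indexed by the standard bitableaux of one shape and carries a Specht module, and the bases involved agree modulo negative powers of the parameter. Their isomorphism over the Laurent polynomial ring is special to the ``asymptotic case''. Over the field of fractions, such an identification also exists when the two weights have ratio $1/2$. For this ratio we show that the cells are connected, by an induction which follows the branching rule (Proposition~\ref{conn}). Since Specht modules are defined for all parameters at once, we can then carry the information over to the ratios $0$ and $1$, that is, to types $D_n$ and $B_n$ (Proposition~\ref{transfer}).

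The closest earlier results concern generating relations. For domino insertion, these were studied by Pietraho \cite{Pi} and Ta\c{s}k{\i}n \cite{Ta}; see also \cite{Bo} and its erratum. For the cells of type $D_n$, see McGovern--Pietraho \cite{MP}. Both \cite{Ta} and \cite{MP} need relations of unbounded rank, which are not presented as multiplications by a simple reflection. The same difficulty appears below as case (II) of Lemma~\ref{shapes}, and Section~\ref{sec:exp} illustrates it. The results of \cite{Pi}, \cite{Ta} and \cite{MP} are not used here.

\section{Kazhdan--Lusztig cells and domino classes} \label{sec:cells}

We begin with the facts about cells and domino insertion that will be needed, and then prove that the fibres of the insertion map are connected. We work with right cells; inversion translates everything to left cells.

\subsection{Basic definitions} \label{basic} $\mbox{}$

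Let $W$ be finite and $L$ be a positive weight function. The Iwahori--Hecke algebra has a basis $\{T_w\}$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$ for $s\in S$. The Kazhdan--Lusztig basis element $C_w$ equals $T_w$ plus a combination of the $T_y$ whose coefficients involve only negative powers of $v$. For the relations $\leq_{\cR}$ and $\sim_{\cR}$ and the function $\ba$, see \cite{Lu03}. We write $[\fC]$ for the module of a right cell $\fC$ over the field of fractions.

Call $w$ and $ws$ \emph{adjacent}, for $s\in S$; the word \emph{connected} refers to this graph. Let $\preceq$ be the right weak order. A set is \emph{convex} if it contains the $\preceq$-interval between any two of its elements. Let $W_J$ be a standard parabolic subgroup and $u,u'\in W_J$.
\begin{itemize}
\item[(C1)] If $x\preceq y$, then $y\leq_{\cR}x$. Hence right cells are convex.
\item[(C2)] If $y$ is shortest in $yW_J$ and $u\sim_{\cR}u'$ in $W_J$, then $yu\sim_{\cR}yu'$. So a right cell $\fC$ is a disjoint union of sets $y\fC'$, with $\fC'$ a right cell of $W_J$. The restriction of $[\fC]$ is the sum of the corresponding $[\fC']$; see \cite[9.10, 9.11]{Lu03}.
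\item[(C3)] If $y,y'$ are shortest in $W_Jy$, $W_Jy'$ and $uy\sim_{\cR}u'y'$, then $u\sim_{\cR}u'$ in $W_J$; see \cite{Geind}.
\item[(C4)] For equal parameters, $x\leq_{\cR}y$ and $\ba(x)=\ba(y)$ imply $x\sim_{\cR}y$; see \cite[Chap.~15]{Lu03}.
\end{itemize}

Let $W_n=\langle t,s_1,\ldots,s_{n-1}\rangle$ be of type $B_n$. For $\theta>0$, a \emph{$\theta$-cell} is a right cell for $L(t)=\theta$, $L(s_i)=1$. The subgroup $W_n'=\langle ts_1t,s_1,\ldots,s_{n-1}\rangle$ has type $D_n$. A \emph{$0$-cell} is a set $\fC\cup\fC t$, where $\fC$ is a right cell of $W_n'$. For $\theta=0$ and $w\in W_n'$, we put $C_{wt}=C_wT_t$ and $\ba(wt)=\ba(w)$. Thus $[\fC\cup\fC t]$ is induced from $[\fC]$.

Let $w^\circ$ be the element of $\{w,wt\}$ which lies in $W_n'$. Its length in $W_n'$ is the number of factors $s_i$ in a reduced expression of $w$. Also, conjugation by $t$ permutes the right cells of $W_n'$. Hence (C1)--(C4) for $W_n'$ give the same statements for $0$-cells and the subgroups $W_j\subseteq W_n$. The map $w\mapsto w^\circ$ sends adjacent elements to equal or adjacent ones. So \emph{if all $0$-cells are connected, then so are all right cells of $W_n'$}.

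A \emph{word} is a sequence of non-zero integers with distinct absolute values. We write $\bar{x}=-x$ and identify $w\in W_n$ with the word $w(1)\cdots w(n)$. Two words are adjacent if they differ by an exchange of neighbouring letters or by the sign of the first letter. Such a step goes up in $\preceq$ if the pair was increasing, or the first letter positive. Renumbering the absolute values in order turns any word of length $n$ into an element of $W_n$.

\subsection{Bitableaux} \label{bitab} $\mbox{}$

Fix an integer $r\geq 0$, and let $\lambda=(\lambda_1|\lambda_2)$ be a bipartition. The box in row $i$ and column $j$ has \emph{content} $j-i+r+\frac12$ in the first component and $j-i$ in the second. The addable and removable boxes of $\lambda$ are its \emph{corners}. Their contents are distinct, and ``lower'' and ``higher'' will always refer to contents.

List the corners as $\kappa_0<\kappa_1<\cdots<\kappa_{2h+1}$. In each component, addable and removable corners alternate, with an addable one at both ends. So an initial segment of odd length has one more addable than removable corners. Hence the \emph{extreme} corners $\kappa_0$ and $\kappa_{2h+1}$ are addable, and each pair $\{\kappa_{2i-1},\kappa_{2i}\}$ consists of one addable and one removable corner. We call these two \emph{partners}. In particular, for an addable corner $\alpha$ in row $i$ and column $j$, we have:
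\begin{itemize}
\item[($\downarrow$)] Let $\alpha$ be lower than all corners of the other component. Then $\alpha=\kappa_0$ if $j=1$; otherwise its partner is the last box of column $j-1$.
\item[($\uparrow$)] Let $\alpha$ be higher than all corners of the other component. Then $\alpha=\kappa_{2h+1}$ if $i=1$; otherwise its partner is the last box of row $i-1$.
\end{itemize}

A \emph{tableau} $P$ is a filling of a bipartition $\sh(P)$ with distinct positive integers, increasing along rows and columns. It is \emph{standard} if the entries are $1,\ldots,n$. Let $P_{<m}$ be the part with entries less than $m$.

We define \emph{deletion} at a removable corner $\beta$. Take out the entry $m$ of $\beta$; its box is an addable corner of $P_{<m}$. If that corner is the lowest or the highest one, eject the letter $\bar{m}$ or $m$, respectively, and stop. Otherwise put $m$ into the partner of that corner in $P_{<m}$, and treat the displaced entry in the same way. The outcome is a tableau $P_\beta$ of shape $\sh(P)-\beta$ and a letter $x_\beta$. Deleting all $n$ boxes in turn gives letters $w_n,\ldots,w_1$. Let $Q$ be the standard tableau with $i$ in the box whose deletion gave $w_i$.

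This is domino insertion into the $2$-core $\delta_r=(r,r-1,\ldots,1)$, as described in \cite[\S 3.2]{BGIL}, run backwards and written in terms of $2$-quotients. To see this, encode a partition $\Lambda$ by beads at the integers $\Lambda_i-i$. Adding a domino moves a bead from $p$ to $p+2$, and adds a box of content $(p+r+2)/2$ to the quotient. The corners correspond, in order, to the ends of the maximal runs of at least two beads or at least two gaps. The two infinite runs give the extreme corners. A finite run of gaps gives a removable horizontal domino and the addable one in the next row. A finite run of beads does the same for vertical dominoes and columns. So passing to the partner is the bumping rule. In the other two cases of that algorithm, an entry keeps its box in the quotient.

\begin{thm}[Barbasch--Vogan, Garfinkle, van Leeuwen; see \protect{\cite[\S 3]{BGIL}} and \cite{SW}] \label{domino}
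Every word $w=w_1\cdots w_n$ arises from exactly one pair $(P(w),Q(w))$. Moreover:
\begin{itemize}
\item[(a)] Erasing the letter of largest absolute value from $w$ erases the largest entry from $P(w)$.
\item[(b)] We have $w_i<w_{i+1}$ if and only if the box of $i$ in $Q(w)$ is lower than the box of $i+1$.
\item[(c)] Fix a sequence $z$ of distinct numbers in $(-1,1)$ with Robinson--Schensted shape $\delta_r$, and put $\tilde{w}=\bar{w}_n\cdots\bar{w}_1\,z\,w_1\cdots w_n$. Then $P(w)=P(w')$ if and only if $\tilde{w}$ and $\tilde{w}'$ have the same Robinson--Schensted insertion tableau.
\end{itemize}
\end{thm}

We call $\cK(P)=\{w\mid P(w)=P\}$ a \emph{domino class}. By (c), it is stable under the Knuth moves $acb\leftrightarrow cab$ and $bca\leftrightarrow bac$ on consecutive letters, where $a<b<c$. It is also convex: the map $w\mapsto\tilde{w}$ preserves the weak order, and Knuth classes are right cells of symmetric groups \cite{KL}.

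Finally, \emph{transposition} $(\lambda_1|\lambda_2)\mapsto(\lambda_2^*|\lambda_1^*)$ reverses the order of the contents. It therefore changes the signs of all letters, which preserves adjacency.

\subsection{Connectedness of the domino classes} \label{subconn} $\mbox{}$

Let $P$ be a tableau of shape $\lambda$ with $n\geq 1$ boxes. Then $\cK(P)$ is the disjoint union of the sets $\cK_\beta=\cK(P_\beta)\,x_\beta$, where $\beta$ runs over the removable corners. Let $\sim$ be the smallest equivalence relation on these corners such that $\beta\sim\gamma$ whenever a word in $\cK_\beta$ is adjacent to a word in $\cK_\gamma$.

\begin{lem} \label{shapes}
All removable corners of $\lambda$ are equivalent, except possibly in the following cases.
\begin{itemize}
\item[(I)] One component is a row with last box $\beta$, the other is a column with last box $\gamma$, and $\beta<\gamma$.
\item[(II)] One component is a single box $\beta$. The other is a rectangle with $p\geq 2$ rows and $q\geq 2$ columns, less its last box, and its removable corners satisfy $\alpha<\beta<\gamma$.
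\end{itemize}
In case {\rm (II)}, we have $\alpha\sim\gamma$.
\end{lem}

\begin{proof}
For $w\in\cK(P)$, consider the triple of boxes occupied by $n-2,n-1,n$ in $Q(w)$. Call it a \emph{peak} if the middle box is the highest, and a \emph{valley} if it is the lowest. In these cases, Theorem~\ref{domino}(b) shows that a Knuth move applies to the last three letters of $w$. The move is an involution. It fixes the first $n-3$ entries of $Q(w)$, so it reorders the same three boxes, and it exchanges peaks with valleys. This has two consequences.

(1) \emph{If $\alpha<\beta<\gamma$ are removable, then $\alpha\sim\gamma$.} The peaks $(\beta,\gamma,\alpha)$ and $(\alpha,\gamma,\beta)$ are matched with the valleys $(\beta,\alpha,\gamma)$ and $(\gamma,\alpha,\beta)$. One possible matching gives $\alpha\sim\gamma$, and the other gives $\alpha\sim\beta\sim\gamma$.

(2) \emph{Let $\beta\neq\gamma$ be removable. Let $\beta'$ be the left neighbour of $\beta$ if $\gamma<\beta$, and its upper neighbour if $\gamma>\beta$. If $\beta'$ exists and is removable from $\lambda-\beta-\gamma$, then $\beta\sim\gamma$.} Indeed, $(\beta',\beta,\gamma)$ is a peak or a valley, and every other admissible order of these boxes ends with $\beta$.

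If there are at least four removable corners, (1) suffices. Next, let $\gamma<\beta$ be consecutive removable corners of one component. If the left neighbour of $\beta$ is not removable from $\lambda-\beta-\gamma$, then $\gamma$ lies in the column just before $\beta$ and at least two rows further down. In that case the upper neighbour of $\gamma$ is removable. Either way, $\beta\sim\gamma$ by (2).

So if there are two removable corners, we may assume that both components are non-empty rectangles. Then (2) applies unless we are in case (I).

If there are three, say $\alpha<\beta<\gamma$, then $\alpha\sim\gamma$. We may assume that $\alpha$ and $\gamma$ lie in one component and $\beta$ in the other, which is a rectangle. If $\beta$ has a neighbour, (2) applies. It also applies to $\gamma$ and $\beta$, unless $\alpha$ lies in the column just before $\gamma$. It applies to $\alpha$ and $\beta$, unless $\gamma$ lies in the row just before $\alpha$. What remains is case (II).
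\end{proof}

In the exceptional cases, we shall move a single large letter.

\begin{lem} \label{largest}
Let $R$ be a tableau with addable corners $\alpha\neq\beta$, and let $m$ exceed all its entries. Write $R^\alpha$ and $R^\beta$ for the tableaux obtained by putting $m$ into $\alpha$ and $\beta$. Assume one of the following.
\begin{itemize}
\item[(a)] The corner $\alpha$ is extreme.
\item[(b)] The component of $\beta$ is empty, $\alpha>\beta$, and no box of $R$ lies in a column to the right of $\alpha$.
\end{itemize}
Then some word in $\cK(R^\alpha)$ is $\preceq$-comparable with some word in $\cK(R^\beta)$.
\end{lem}

\begin{proof}
(a) Take $u'\in\cK(R^\beta)$ and erase the letter $\pm m$, to obtain $u\in\cK(R)$. Then $um\preceq u'\preceq u\bar{m}$, and one of $um$, $u\bar{m}$ lies in $\cK(R^\alpha)$.

(b) We use induction on the row of $\alpha$, together with ($\uparrow$). In the first row, $\alpha$ is extreme. Otherwise its partner is its upper neighbour $\alpha'$. Deletion from $R^\alpha$ at $\alpha$ gives $(R_{\alpha'})^{\alpha'}$, and deletion from $R^\beta$ at $\alpha'$ gives $(R_{\alpha'})^{\beta}$. Both eject the same letter. Append it to the two words supplied by induction.
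\end{proof}

\begin{prop} \label{conn}
For every $r\geq 0$, every domino class is connected.
\end{prop}

\begin{proof}
By induction on $n$, each $\cK_\beta$ is connected. So we only have to show that $\beta\sim\gamma$ in the two cases of Lemma~\ref{shapes}. We say that a deletion \emph{shifts a row} if it moves the entries of that row one step to the left and ejects the first one with a minus sign. Similarly, it \emph{shifts a column} if it moves the entries one step up and ejects the first one with a plus sign.

\emph{Case} (I). Let $g=\ct(\gamma)-\ct(\beta)\in\{\frac12,\frac32,\ldots\}$. Consider a subshape of $\lambda$ with $n-h$ boxes. The first free box of the column is the lowest corner of its component, and the first free box of the row is the highest corner of its component. The content of the former exceeds that of the latter by $g+h-2$. Whenever this is positive, ($\uparrow$) and ($\downarrow$) apply to them.

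If $g\geq\frac32$, then every deletion shifts the row or the column. So the deletions at $\beta$ and $\gamma$ commute, and we obtain adjacent words $ux_\gamma x_\beta$ and $ux_\beta x_\gamma$.

Let $g=\frac12$. After transposition, we may assume that the largest entry $m$ lies in $\gamma$. In $P_{<m}$ we have $\beta=\kappa_1$ and $\gamma=\kappa_2$. So deletion at $\gamma$ puts $m$ into $\beta$ and then continues like deletion at $\beta$. Hence $x_\beta=x_\gamma$, $P_\beta=R^\gamma$ and $P_\gamma=R^\beta$ for one tableau $R$. All further deletions are shifts, since they only involve subshapes with $h\geq 2$. Let $c_1<\cdots<c_k$ and $b_1<\cdots<b_l$ be the entries of the column and the row of $R$, and put $u=c_k\cdots c_1\bar{b}_l\cdots\bar{b}_1$. Then $mux_\beta\in\cK_\beta$ is adjacent to $\bar{m}ux_\beta\in\cK_\gamma$.

\emph{Case} (II). Translate all contents so that $\ct(\alpha)=-1$ and $\ct(\gamma)=1$. After transposition, we may assume that $\ct(\beta)=\frac12$. In a subshape of $\lambda$, the small component has one corner, of content $\frac12$, if it is empty. Otherwise its corners have contents $-\frac12,\frac12,\frac32$. Hence ($\downarrow$) always applies to the boxes of row $p$, and a deletion at the end of that row shifts it. Also, ($\uparrow$) applies to the boxes of column $q$ as long as the small component is empty. Let $j$ and $m$ be the entries of $\beta$ and $\gamma$.

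Suppose that $m<j$. In $P_{<j}$, the only corners higher than $\beta$ are $\gamma$ and the highest corner. So $\beta$ and $\gamma$ are partners. Deletion at $\beta$ therefore shifts column $q$ and puts $j$ into $\gamma$. This description does not involve row $p$, so the deletions at $\alpha$ and $\beta$ commute. Thus $\beta\sim\alpha\sim\gamma$.

Suppose that $m>j$. In $P_{<m}$, the addable corner $\gamma$ has an even number of higher corners in its own component and one in the other. So its partner is the next lower corner, which is $\beta$. As in case (I), we obtain $x_\beta=x_\gamma$. The tableaux $P_\beta$ and $P_\gamma$ differ only in the position of $m$, which is $\gamma$ in the first and $\beta$ in the second.

Now delete all of row $p$ from both tableaux; the same letters are ejected. The first becomes a rectangle with last box $\gamma$, so $m$ is now the largest entry. Lemma~\ref{largest}(b) applies to the corners $\gamma$ and $\beta$. Appending the ejected letters, we find a word in $\cK_\beta$ which is comparable with a word in $\cK_\gamma$. Since $\cK(P)$ is convex, $\beta\sim\gamma$.
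\end{proof}

\begin{rem} \label{unequal}
Bonnaf\'e--Geck--Iancu--Lam \cite{BGIL} conjecture that the $\theta$-cells are the domino classes if $r<\theta<r+1$. For integers $\theta=r\geq 1$, they conjecture that $\sim_{\cR}$ is generated by the classes for $r-1$ and $r$. By Proposition~\ref{conn}, all $\theta$-cells are connected wherever these descriptions hold. This covers $\theta=\frac12$ and $\theta=\frac32$, by \cite[Theorem~11]{Lu83} and Theorem~\ref{domino}(c).
\end{rem}

\section{Specht modules} \label{sec:specht}

From now on, we take $r=0$ and fix $d\in\{0,1\}$. We write $\sh(w)$ for the shape of $P(w)$. In this section we compare the $\frac12$-cells with the $d$-cells.

The \emph{residue} of the box $(i,j)$ is $j-i+d$ in the first component and $j-i$ in the second. A \emph{family} consists of all bipartitions with a given multiset of residues. Put
\[ B_1(\lambda)=\{\lambda_{1,i}-i+d\mid i\geq 1\},\qquad B_2(\lambda)=\{\lambda_{2,i}-i\mid i\geq 1\}.\]
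Adding a box of residue $c$ replaces $c-1$ by $c$ in one of these sets. So the family $F$ of $\lambda$ is described by the function $o\colon\Z\to\{0,1,2\}$ which counts how many of the two sets contain an integer. An integer $c$ with $o(c)=1$ is a \emph{single}. There are $2k+d$ singles, for some $k\geq 0$, and the members of $F$ correspond to the ways of assigning $k+d$ of them to $B_1$ and $k$ to $B_2$. Let $\sigma_F$ be the member in which they alternate, the smallest lying in $B_1$.

Let $\bH_n$ be the generic algebra of $W_n$ over $A=\Z[V^{\pm1},v^{\pm1}]$, with parameter $V$ for $t$ and $v$ for the $s_i$. The algebra with weight $\theta$ is obtained by $V\mapsto v^\theta$. Let $E^\lambda$ be the Specht module of Dipper--James--Murphy \cite{DJM} labelled by $(\lambda_2^*|\lambda_1^*)$. Over the field of fractions, the $E^\lambda$ are the irreducible modules, both generically and for $\theta\in\{0,\frac12,1\}$.

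\begin{thm}[Lusztig] \label{lusztig}
{\rm (a) (See \cite[Theorem~11]{Lu83}.)} The $\frac12$-cells are the domino classes, and their modules are irreducible.

{\rm (b) (See \cite[4.5, 4.6, 5.25 and Chap.~12]{Lu84}.)} Let $\fC$ be a $d$-cell. Then there is a family $F$ such that every constituent of $[\fC]$ is an $E^\lambda$ with $\lambda\in F$. The module $E^{\sigma_F}$ occurs exactly once, and the value of $\ba$ on $\fC$ depends only on $F$.
\end{thm}

In (a), we have used Theorem~\ref{domino}(c) to restate Lusztig's description. In (b), $\sigma_F$ is the special symbol. Our labelling differs from the usual one by the sign character, which permutes both the families and the special characters. For $d=0$, the statement comes from type $D_n$ by Frobenius reciprocity.

\begin{lem} \label{label}
For $\theta=\frac12$ and $P$ of shape $\lambda$, we have $[\cK(P)]\cong E^\lambda$.
\end{lem}

\begin{proof}
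On a cell with one element $w$, a generator $T_s$ acts by $v^{L(s)}$ if $ws<w$, and by $-v^{-L(s)}$ otherwise. This settles $n=1$. For $n\geq 2$, write $[\cK(P)]\cong E^\mu$. By (C2) and induction, $E^\mu$ restricts to $\bigoplus_\beta E^{\lambda-\beta}$. By the branching rule, $\mu=\lambda$, unless $n=2$ and $\lambda$ is a row or a column. In that case, Theorem~\ref{domino}(b) shows that $T_{s_1}$ acts by $v$ precisely when $\lambda$ is a column, as it does on $E^\lambda$.
\end{proof}

Write $V=Uv^d$. Let $A'$ be obtained from $A$ by inverting all $1\pm U^iv^{-j}$ with $j>0$ and $|i|\leq j$. We expand these inverses as geometric series. For $-1<\eta<1$, give $U^iv^j$ the degree $i\eta+j$. An element of $A'$ has only finitely many terms above any given degree, so the substitution $U\mapsto v^\eta$ makes sense. It corresponds to $\theta=d+\eta$.

The next lemma combines two known ideas. One is the integrality of the idempotents attached to families (Rouquier \cite{Ro}, Brou\'e--Kim \cite{BK}). The other is the use of sums of squares to control leading coefficients (Geck \cite{Ge02}).

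\begin{lem} \label{idem}
For each family $F$, there is a central idempotent $\varepsilon_F\in A'\otimes_A\bH_n$ which acts on $E^\lambda$ as $1$ if $\lambda\in F$ and as $0$ otherwise. For each $w\in W_n$, there is a family $F(w)$ such that, for all $\eta\in(-1,1)$,
\[ \varepsilon_FT_w\equiv\delta_{F,F(w)}\,T_w\qquad\mbox{modulo terms of negative degree}.\]
\end{lem}

\begin{proof}
The Jucys--Murphy elements $X_1=T_t$ and $X_{i+1}=T_{s_i}X_iT_{s_i}$ commute. They act diagonally on the orthogonal basis of $E^\lambda$, which is indexed by the standard tableaux of shape $\lambda$; see \cite[\S 8]{DJM}. If $i$ lies in a box of residue $c$, the eigenvalue of $X_i$ is $-U^{-1}v^{d-2c}$ or $Uv^{d-2c}$, according to the component. So $X_i$ is annihilated by a product of distinct polynomials
\[ g_c(X)=(X+U^{-1}v^{d-2c})(X-Uv^{d-2c}).\]
For $c\neq c'$, the difference of a root of $g_c$ and a root of $g_{c'}$ is a unit of $A'$. Hence the projection $\pi_c(X_i)$ onto the kernel of $g_c(X_i)$ lies in $A'[X_i]$. Let $\varepsilon_F$ be the sum of the products $\pi_{c_1}(X_1)\cdots\pi_{c_n}(X_n)$ over all sequences whose underlying multiset is that of $F$. It acts as stated, so it is a central idempotent.

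Left multiplication by $T_s$ has a symmetric matrix in the basis $\{T_w\}$. The same then holds for the $X_i$ and for $\varepsilon_F$. So the matrix $M$ of $\varepsilon_F$ satisfies
\[ M_{ww}=\sum_{y\in W_n}M_{yw}^2. \tag{$*$}\]
Let $\eta$ be irrational, so that distinct monomials have distinct degrees. If $D$ is the largest degree in a non-zero column of $M$, the right side of ($*$) has degree $2D$. Hence $D\leq 0$. Letting $\eta$ vary, we see that every monomial $U^iv^j$ in $M$ satisfies $|i|\leq -j$. So all non-constant monomials in $M$ have negative degree, for every $\eta\in(-1,1)$.

The constant terms are therefore integers which satisfy ($*$). They must form a diagonal matrix with entries $0$ and $1$. Since $\sum_F\varepsilon_F=1$, the entry at $w$ is $1$ for exactly one $F$.
\end{proof}

Part (a) of the following result goes back to Barbasch--Vogan \cite{BV}.

\begin{prop} \label{transfer}
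{\rm (a)} The family attached to a $d$-cell $\fC$ by Theorem~\ref{lusztig} contains $\sh(w)$ for all $w\in\fC$.

{\rm (b)} The number of $d$-cells with family $F$ equals the number of standard tableaux of shape $\sigma_F$.

{\rm (c)} If $w\preceq w'$ have shapes in the same family, then they lie in the same connected component of a $d$-cell.
\end{prop}

\begin{proof}
(a) Let $\theta\in\{\frac12,d\}$, so that $|\theta-d|<1$. The transition matrix between $\{C_w\}$ and $\{T_w\}$ is the identity modulo terms of negative degree. By Lemma~\ref{idem}, the coefficient of $C_w$ in $C_w\varepsilon_F$ is thus congruent to $\delta_{F,F(w)}$. This coefficient is also a diagonal entry of $\varepsilon_F$ on the module of the $\theta$-cell of $w$. Hence, if all constituents of that module belong to $F$, then $F=F(w)$.

For $\theta=\frac12$, Lemma~\ref{label} now gives $\sh(w)\in F(w)$. For $\theta=d$, we find that $F(w)$ is the family of $\fC$.

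(b) The cell modules add up to the regular module, which contains $E^{\sigma_F}$ with multiplicity $\dim E^{\sigma_F}$.

(c) By (a), we have $\ba(w)=\ba(w')$. Apply (C1) and (C4).
\end{proof}

\section{Equal parameters} \label{sec:equal}

By Propositions~\ref{conn} and~\ref{transfer}(c), each connected component of a $d$-cell is a union of domino classes. We shall show that it always contains a class of shape $\sigma_F$, and then count.

Let $F$ be a family with $2k+d$ singles. A \emph{diagram} $\fm$ for $F$ consists of $k$ non-crossing arcs which join $2k$ of the singles in pairs. If $d=1$, the remaining \emph{free} single must not lie under an arc. Let $\Sigma(\fm)$ be the set of the $2^k$ members of $F$ in which each arc has one end in $B_1$ and the other in $B_2$. It contains $\sigma_F$. In the free abelian group on all bipartitions, put
\[ [\fm]=\sum_{\lambda\in\Sigma(\fm)}\lambda.\]
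Let $f_c$ and $e_c$ be the operators which add and remove a box of residue $c$ in all possible ways. The $[\fm]$ are Lusztig's constructible characters \cite[Chap.~22]{Lu03}, and the following rule is well known; compare Leclerc--Miyachi \cite{LM}.

\begin{lem} \label{diagrams}
Each of $e_c[\fm]$ and $f_c[\fm]$ is zero or a multiple of $[\fm']$, for one diagram $\fm'$.
\end{lem}

\begin{proof}
We treat $e_c$; for $f_c$, exchange the roles of $c-1$ and $c$. Consider the pair $(o(c-1),o(c))$. If it is $(0,1)$ or $(1,2)$, one single moves by one step and stays in the same set $B_i$. If it is $(0,2)$, a new arc $\{c-1,c\}$ is created.

If it is $(1,1)$, then $e_c\lambda\neq 0$ exactly when $c-1$ and $c$ lie in different sets $B_i(\lambda)$, and both cease to be singles. If they form an arc, that arc disappears and we obtain $2[\fm']$. Otherwise we obtain $[\fm']$, where the other ends of their arcs are joined. If one of the two was free, the one remaining end becomes free.

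In all other cases, $e_c[\fm]=0$.
\end{proof}

We are ready for the main theorem. Its new part is (a). Part (b) is a form of the classification of Garfinkle \cite{Ga}, McGovern \cite{Mc} and McGovern--Pietraho \cite{MP}; we include it because the induction needs it.

\begin{thm} \label{main}
Let $d\in\{0,1\}$ and $\fC$ be a $d$-cell of $W_n$.
\begin{itemize}
\item[(a)] The set $\fC$ is connected.
\item[(b)] There is a diagram $\fm$ such that $\fC$ is a union of domino classes, with exactly one of each shape in $\Sigma(\fm)$ and no others.
\end{itemize}
In particular, all left cells in types $B_n$ and $D_n$ are left-connected.
\end{thm}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $K$ be a connected component of a $d$-cell with family $F$, and put
\[ \psi=\sum_{\cK(P)\subseteq K}\sh(P)=\sum_{\lambda\in F}\psi(\lambda)\,\lambda.\]

\emph{Step 1: the diagram of $K$.} For $w\in K$ and $j\leq n$, consider the subword formed by the letters of absolute value at most $j$. By (C3), these subwords lie in one $d$-cell of $W_j$. By Theorem~\ref{domino}(a) and Proposition~\ref{transfer}(a), the family of the shape of $P(w)_{<j+1}$ is therefore independent of $w$. So all $P(w)$ have the same \emph{residue sequence} $\bc=(c_1,\ldots,c_n)$, where $c_j$ is the residue of the box of $j$.

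By Lemma~\ref{diagrams}, we have $f_{c_n}\cdots f_{c_1}\emptyset=N[\fm]$ for a diagram $\fm$ and some $N\geq 1$. Thus there are $N$ standard tableaux with residue sequence $\bc$ of each shape in $\Sigma:=\Sigma(\fm)$, and none of other shapes. In particular, $\psi$ is supported on $\Sigma$.

\emph{Step 2: $e_c\psi$ is a rational multiple of $e_c[\fm]$, for every $c$.} Fix a letter $x$. Take the words in $K$ which end with $x$, drop that letter, and renumber. By (C2) and part (a) for $n-1$, the result is a union of $d$-cells of $W_{n-1}$. As $x$ varies, the domino classes obtained are the $\cK(P_\beta)$, one for each pair $(P,\beta)$ with $\cK(P)\subseteq K$.

By part (b) for $n-1$, the element $\sum_ce_c\psi$ is thus a sum of terms $[\fm'']$. Different values of $c$ give different families, so the same holds for each $e_c\psi$. Every $\Sigma(\fm'')$ which occurs there lies in the support of $e_c[\fm]$. By Lemma~\ref{diagrams}, that support is $\Sigma(\fm')$ for a diagram $\fm'$ of the same family. These sets have the same size, so they are equal. This proves the claim.

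\emph{Step 3: $\psi(\lambda)>0$ for all $\lambda\in\Sigma$.} Suppose first that $o(c-1)<o(c)$ for some $c$. Then the elements $e_c\lambda$, for $\lambda\in F$, are non-zero and have disjoint supports. By Step~2, $\psi$ is constant on $\Sigma$.

Otherwise $o$ is weakly decreasing. Then the singles are consecutive integers and $n=k(k+d)$. If $(d,k)=(0,1)$, then $K=\{1,t\}$ and the claim is clear. So assume that there are at least three singles.

Let $c-1$ and $c$ be singles which do not form an arc. Let $H_c$ be the set of all $\lambda\in\Sigma$ in which they lie in different sets $B_i$. It has $2^{k-1}$ elements and contains $\sigma_F$. By Step~2, $\psi$ is constant on $H_c$, with value $p=\psi(\sigma_F)$.

Choose an arc which joins two consecutive singles. Let $\lambda\mapsto\lambda'$ be the involution of $\Sigma$ which exchanges its ends. Step~2, applied to this arc, shows that $\psi(\lambda)+\psi(\lambda')$ is constant. Now choose $c$ such that the singles $c-1$ and $c$ include exactly one end of the arc, and put $H=H_c$. The involution exchanges $H$ and $\Sigma\setminus H$. So $\psi$ has a constant value $p'$ on $\Sigma\setminus H$.

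The intersection of all the sets $H_c$ consists of the $2-d$ shapes in which the singles alternate. If $2^{k-1}>2-d$, some $H_c$ must therefore meet $\Sigma\setminus H$, and so $p=p'$. Two cases remain.

If $(d,k)=(1,1)$, then $n=2$, and $K$ is $\{s_1,s_1t,s_1ts_1\}$ or $\{t,ts_1,ts_1t\}$. We have $2p+p'=3$ and $p'\leq 1$, so $p=p'=1$.

If $(d,k)=(0,2)$, then $n=4$ and $H=\{(21|1),(1|21)\}$. If $P$ has residue sequence $\bc$, then $P_{<4}$ has two addable corners of residue $c_4$. Moving the entry $4$ from one to the other is an involution $P\mapsto P^\dagger$ which preserves $\bc$. It matches the tableaux of the following two shapes.
\[\begin{array}{c|c|c|l}
c_4 & \mbox{in }H & \mbox{in }\Sigma\setminus H & \\ \hline
1 & (21|1) & (11|2) & \mbox{one of the corners is the highest}\\
-1 & (1|21) & (11|2) & \mbox{one of the corners is the lowest}\\
0 & (21|1) & (22|\emptyset) & \mbox{the corners are as in Lemma~\ref{largest}(b)}
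\end{array}\]
For these shapes, Lemma~\ref{largest} and Proposition~\ref{transfer}(c) show that $\cK(P)$ and $\cK(P^\dagger)$ lie in the same component. Hence $p>0$ if and only if $p'>0$. As $\psi\neq 0$, both are positive.

\emph{Step 4: counting.} By Step~3, every component of a $d$-cell with family $F$ contains a class of shape $\sigma_F$. By Proposition~\ref{transfer}(b), there are only as many such classes as there are $d$-cells with family $F$. So each of these cells is connected and contains exactly one class of shape $\sigma_F$. This proves (a).

It follows that exactly $N$ cells have residue sequence $\bc$. For $\lambda\in\Sigma$, each of them contains at least one of the $N$ classes with shape $\lambda$ and residue sequence $\bc$. So it contains exactly one, which proves (b). The last assertion follows from \S\ref{basic}.
\end{proof}

\begin{cor} \label{cor}
Let $W$ be any finite Coxeter group, with equal parameters. Then every left cell is left-connected. The left cells are exactly the left-connected components of the sets $\{w\in W\mid\ba(w)=i\}$.
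\end{cor}

\begin{proof}
Cells of a direct product are products of cells, so we may assume that $W$ is irreducible. In type $A_n$, the cells are generated by Knuth moves \cite{KL}. In a dihedral group, they are paths in the Cayley graph \cite[Chap.~8]{Lu03}. Types $B_n$ and $D_n$ are covered by Theorem~\ref{main}. For $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$, we quote the verification in \cite{GH}.

The function $\ba$ is constant on left cells. Conversely, if $\ba(sw)=\ba(w)$, then $sw$ and $w$ lie in one left cell, by (C1) and (C4). This gives the second statement.
\end{proof}

\begin{rem}
Let $W$ be the Weyl group of a complex semisimple Lie algebra, and let $L_w$ be the simple module of highest weight $w\cdot 0$. It is known that $L_x$ and $L_y$ have the same annihilator exactly when $x$ and $y$ lie in one left cell. It is also known that $L_w$ has Gelfand--Kirillov dimension $\ell(w_0)-\ba(w)$. By Corollary~\ref{cor}, the annihilators agree if and only if one highest weight can be moved to the other by simple reflections without ever changing this dimension.
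\end{rem}

\section{Examples} \label{sec:exp}

Knuth moves and induction on $n$ are enough to connect the cells in type $A_n$. The first example shows that they are not enough in Proposition~\ref{conn}. The second places the same class inside a cell of type $D_4$.

\subsection{An example in type $B_4$} $\mbox{}$

Let $r=0$ and
\[ P=\Bigl(\,3\;\Big|\;\begin{matrix}1&4\\2&\end{matrix}\,\Bigr).\]
This is case (II), with $\alpha,\beta,\gamma$ the boxes of $2,3,4$. The deletion algorithm gives
\begin{align*}
\cK_\alpha&=\{\bar3\,4\,\bar1\,\bar2,\quad 4\,\bar3\,\bar1\,\bar2,\quad \bar4\,\bar3\,\bar1\,\bar2\},\\
\cK_\beta&=\{\bar1\,\bar3\,4\,\bar2,\quad \bar1\,4\,\bar3\,\bar2\},\\
\cK_\gamma&=\{4\,\bar1\,\bar3\,\bar2,\quad \bar4\,\bar1\,\bar3\,\bar2,\quad \bar1\,\bar4\,\bar3\,\bar2\}.
\end{align*}
Every Knuth move exchanges the two words of $\cK_\beta$. Nevertheless, $\bar1\,4\,\bar3\,\bar2\in\cK_\beta$ is adjacent to $4\,\bar1\,\bar3\,\bar2\in\cK_\gamma$. These two words have the same tableau, although their prefixes of lengths $1$, $2$ and $3$ have different tableaux.

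\subsection{An example in type $D_4$} $\mbox{}$

For $d=0$, the tableau $P$ has residue sequence $(0,-1,0,1)$. The singles are $-2,-1,0,1$, and the diagram has the arcs $\{-2,-1\}$ and $\{0,1\}$. By Theorem~\ref{main}, the $0$-cell containing $\cK(P)$ consists of four domino classes, of shapes
\[ (1|21),\qquad (21|1),\qquad (11|2),\qquad (2|11).\]
It has $8+8+6+6=28$ elements, and its image under $w\mapsto w^\circ$ is a connected right cell of $W_4'$ with $14$ elements.

\end{document}
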